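# Scaling theory of overlapping Kondo screening clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling form for the Knight shift near one Kondo impurity is extended to a random alloy in which the screening clouds overlap. For the Kondo model with bandwidth $D$ and impurity concentration $c$, in any dimension, we prove that the change in the electronic density matrix is a sum of single-impurity clouds, with an error per impurity of at most $O[(cD/T)^{1/2}\ln^4(1/c)]$. The free energy is additive down to $T=0$, with an error per impurity of at most $O[cD\ln^4(1/c)]$. The bounds are uniform in the volume and non-perturbative in the Kondo coupling. In the scaling limit each cloud therefore keeps its single-impurity shape up to $c\sim T_K/D$, apart from logarithms. In three dimensions it then encloses almost $(k_F\xi_K)^2$ other impurities. We also prove that the cloud is washed out at higher concentrations, so this power of $T_K/D$ cannot be improved.

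PACS numbers: 75.20.Hr, 75.30.Hx, 76.60.Cq

## I. Introduction

A magnetic impurity in a metal is screened by electrons spread over a distance $\xi_K=v_F/T_K$, where $v_F$ is the Fermi velocity and $T_K$ the Kondo temperature. Sørensen and Affleck [1] made this picture testable by proposing that the local susceptibility, or Knight shift, takes the form

$$\chi(r)-\frac{\rho}{2}=\frac{\cos 2k_Fr}{8\pi^2v_Fr^2}\,f\!\left(\frac{rT}{v_F},\frac{T}{T_K}\right),\tag{1.1}$$

with $\rho$ the density of states per spin. They also drew attention to a difficulty. Equation (1.1) describes one impurity in an infinite metal. But $\xi_K$ is typically thousands of lattice spacings, so a cloud in a real alloy encloses a great many other impurities. What happens to the cloud in that situation was left open.

The single-impurity problem has since been studied thoroughly, by renormalization group improved perturbation theory [2] and by the numerical renormalization group [3,4]. Much less is known at finite concentration. Barzykin and Affleck [5] developed a virial expansion and obtained the second-order term in the thermodynamics from the two-impurity problem. In his review [6], Affleck explained that two screening wave functions a distance $R$ apart have an overlap of only $\sin k_FR/k_FR$. From Nozières' exhaustion argument [7] he estimated that the single-impurity model needs only $c\ll T_K/D$, and he expected the Knight shifts of different impurities then to add. Numerical work on two impurities supports this picture [8]. Mean field theories of the alloy have given varied answers, including dilute behavior up to concentrations of order the band filling [9], and a Kondo temperature which differs from that of one impurity even in the dilute regime [10].

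To our knowledge the many-impurity terms have never been controlled. There are two obstacles. At $T\lesssim T_K$ the scattering is near the unitary limit, so the coupling is not small. Moreover, the overlaps of one cloud with its neighbors add up in absolute value to about $c(k_F\xi_K)^2$ in three dimensions, which is large long before $c$ reaches $T_K/D$.

The question matters for experiment. The cloud has been detected in a quantum dot device containing one spin [11]. The NMR measurements on alloys [12], to which Eq. (1.1) was addressed, were made with strongly overlapping clouds.

In this paper we treat the alloy with rigorous error bounds. We prove the additivity anticipated in Ref. [6], and show that $T_K/D$ is, up to logarithms, the true threshold for the survival of the cloud. The main idea is to replace the common conduction band by a private band for each impurity, with a weak coupling of each impurity to the bands of those preceding it in a list. An entropy inequality then reduces everything to one impurity coupled to one extra free level.

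Several tools are borrowed. Logarithmic energy shells are due to Wilson [13], and Gauss quadrature is a known way of discretizing a bath [14]. Rigorous compression of the bath of a single impurity was developed in Refs. [15,16]. The use of the chain rule for relative entropy follows Marton [17] and its quantum version in Ref. [18].

Section II defines the model and states the results. Sections III and IV discuss the T-matrix and the discretized band. The free energy is treated in Section V and the Knight shift in Section VI. Section VII deals with the crossover as the concentration is raised.

## II. Scaling form at finite concentration

We take a tight binding band on a periodic lattice of $V$ sites, in any dimension $d$, with unit lattice spacing. Each site independently carries a spin-1/2 impurity with probability $c\le 1/e$. The positions are ${\bf r}_1,\dots,{\bf r}_N$. A bar denotes the average over positions, so $\bar N=cV$. The Hamiltonian is

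$$H=\sum_{{\bf k}\sigma}\Big(\epsilon_{\bf k}-\frac{\sigma B}{2}\Big)\psi^\dagger_{{\bf k}\sigma}\psi_{{\bf k}\sigma}+J\sum_i{\bf S}_i\cdot\psi^\dagger_{{\bf r}_i}\frac{\boldsymbol\sigma}{2}\psi_{{\bf r}_i}-B\sum_iS_i^z .\tag{2.1}$$

Energies are measured from the chemical potential, and we write the first term as $\psi^\dagger h\psi$. Operator, Hilbert–Schmidt and trace norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Our only assumption is that there is an energy $D$ such that

$$\|h\|\le D,\qquad |J|\le D,\qquad \Gamma(\omega)\equiv\Big\langle{\bf r}\sigma\Big|\frac{|\omega|}{\omega^2+h^2}\Big|{\bf r}\sigma\Big\rangle\ge\frac1{|\omega|+D}\quad\text{for }|\omega|\ge cD .\tag{2.2}$$

The spin index of $\Gamma$ is suppressed. On a large lattice $\Gamma\to\pi\rho$ at low frequency. Hence Eq. (2.2) holds for any metal with $\rho>0$, with $D$ a fixed multiple of the bandwidth.

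Let $\Omega$ be the grand canonical free energy, less that of the pure metal. Let $\delta n$ be the one-body density matrix of the conduction electrons, less that of the pure metal. When only impurity $i$ is present we call these quantities $\Omega_1$ and $\delta n_i$. Put

$$L=\ln(1/c),\qquad \zeta=L^4\sqrt{cD/T}.\tag{2.3}$$

We will show that

$$\overline{|\Omega-N\Omega_1|}\le C\bar N\,cDL^4,\qquad 0\le T\le D,\tag{2.4}$$

$$\overline{\Big\|\delta n-\sum_i\delta n_i\Big\|_1}\le C\bar N\zeta,\qquad cD\le T\le D.\tag{2.5}$$

Here and below $C$ is a numerical constant which may change from line to line. It does not depend on $V$, $d$, $c$, $T$, $B$, $J$ or the band structure.

The Knight shift in a field $B$ is $\chi({\bf r})=\langle\psi^\dagger_{\bf r}\sigma^z\psi_{\bf r}\rangle/2B$. Let $\chi_P$ be its value in the pure metal and $\delta\chi_1$ the change produced by one impurity. The diagonal elements of Eq. (2.5) give

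$$\frac1V\sum_{\bf r}\overline{\Big|\chi({\bf r})-\chi_P-\sum_i\delta\chi_1({\bf r}-{\bf r}_i)\Big|}\le\frac{Cc\,\zeta}{|B|}.\tag{2.6}$$

Note that nothing has been assumed about $\delta\chi_1$. The alloy inherits whatever scaling form one impurity obeys. With Eq. (1.1) this is

$$\chi({\bf r})-\frac\rho2\simeq\sum_i\frac{\cos 2k_F|{\bf r}-{\bf r}_i|}{8\pi^2v_F|{\bf r}-{\bf r}_i|^2}\,f\!\left(\frac{|{\bf r}-{\bf r}_i|T}{v_F},\frac T{T_K}\right),\tag{2.7}$$

where $f$ also depends on $B/T$ unless $B\ll T$.

To judge the error, take the scaling limit $T_K/D\to0$ at fixed $T/T_K$ and $B/T_K$, with $c=(T_K/D)^y$. The clouds overlap when $y<d$. A typical nucleus receives a shift of order $c\rho J/T$ from its nearest impurity, and $\rho J\approx1/\ln(D/T_K)$. For every $y>1$ the error in Eq. (2.6) is smaller than this by a power of $T_K/D$. This remains true if $B/T$ tends to zero as a sufficiently small power.

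We also want to follow an individual cloud out to distances of order $\xi_K$. In Ref. [1] the function $f$ is defined by the spin correlation between incoming and outgoing s-waves. The corresponding wave packets at radius $R$ about a site ${\bf r}$ are

$$|u_{{\bf r}\sigma}\rangle=p^{-1/2}\,\Theta(\Lambda-|\epsilon_{\bf k}|)\,e^{i\epsilon_{\bf k}R/v_F}|{\bf r}\sigma\rangle,\qquad |v_{{\bf r}\sigma}\rangle=p^{-1/2}\,\Theta(\Lambda-|\epsilon_{\bf k}|)\,e^{-i\epsilon_{\bf k}R/v_F}|{\bf r}\sigma\rangle.\tag{2.8}$$

Here $\Theta$ is the step function and $p\approx2\rho\Lambda$ is the fraction of wave vectors with $|\epsilon_{\bf k}|\le\Lambda$, so the packets are normalized. Define

$$m_{\bf r}=\sum_\sigma\frac\sigma2\langle v_{{\bf r}\sigma}|\delta n|u_{{\bf r}\sigma}\rangle ,\tag{2.9}$$

and let $m_1$ be its value at the site of an isolated impurity. Up to normalization, $m_1$ is $f$ at distance $R$, seen with resolution $v_F/\Lambda$. In the alloy, let $\tilde m$ be the mean of $m_{\bf r}$ on impurity sites less its mean on all sites. For $cD\le T\le D$ we will find

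$$\frac1{\bar N}\overline{\sum_i|m_{{\bf r}_i}-m_1|}+|\tilde m-m_1|\le C\Big(\zeta+\sqrt{cL/p}\Big),\tag{2.10}$$

whereas at all concentrations and temperatures

$$|\tilde m|\le\sqrt{p/c}.\tag{2.11}$$

Now fix $\Lambda/T_K$ and $R/\xi_K$ in the scaling limit above. For $y>1$ all but a vanishing fraction of the impurities carry the single-impurity cloud, and $\tilde m-m_1\to0$. For $y<1$ we have $\tilde m\to0$. Thus, wherever the single-impurity scaling function is non-zero, the threshold is exactly $y=1$, in every dimension.

The source of this threshold is that only squares of overlaps will enter. For a translation invariant operator $\varphi$, in either spin sector,

$$\overline{\sum_{i\ne j}|\varphi_{{\bf r}_i{\bf r}_j}|^2}\le c\bar N\,(\varphi\varphi^\dagger)_{\bf 00}.\tag{2.12}$$

## III. The T-matrix

From now on $cD\le T\le D$, except in Section V C. Sums over $\omega$ run over fermionic Matsubara frequencies. We will often use $T\sum_{|\omega|\le D}1/|\omega|\le CL$ and $T\sum_{|\omega|>D}1/\omega^2\le C/D$.

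It is convenient to let the impurities couple to arbitrary orbitals. Let $h$ be any finite Hermitian matrix, and $F$ a matrix with $2N$ rows labelled by impurity and spin. With $\phi=F\psi$, define

$$H(h,F)=\psi^\dagger h\psi+H_K(F)-B\sum_iS^z_i,\qquad H_K(F)=\frac J2\sum_i{\bf S}_i\cdot\phi_i^\dagger\boldsymbol\sigma\phi_i .\tag{3.1}$$

We write $\Phi[H]=-T\ln{\rm Tr}\,e^{-H/T}$ and $\Phi_0(h)=-T\,{\rm tr}\ln(1+e^{-h/T})$, and set $\Omega(h,F)=\Phi[H(h,F)]-\Phi_0(h)$. Under a change of orbitals,

$$H_K(F+K)=H_K(F)+\sum_{i\sigma}\big(O_{i\sigma}^\dagger b_{i\sigma}+{\rm h.c.}\big)+H_K(K),\tag{3.2}$$

where $b=K\psi$ and $O_i=(J/2)\,{\bf S}_i\cdot\boldsymbol\sigma\phi_i$.

For a fixed Cartesian component the impurity spins commute and may be replaced by their eigenvalues. Also $\|\psi^\dagger Y\psi\|\le\|Y\|_1$ for any matrix $Y$. Treating the three components separately gives

$$\|H_K(K)\|\le D\|K\|_2^2,\qquad \|H_K(F+K)-H_K(F)\|\le D\big(2\|F\|\,\|K\|_1+\|K\|_2^2\big).\tag{3.3}$$

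In the same way, any linear combination of the $O_{i\sigma}$ with a unit coefficient vector has norm at most $D\|F\|$.

### A. Unitarity bound

Let $g=(i\omega-h)^{-1}$. Since $[\psi,H]=h\psi+F^\dagger O$, the equations of motion give the exact Green's function in the usual form

$$G=g+gF^\dagger t\,Fg,\qquad \delta n=T\sum_\omega gF^\dagger t\,Fg .\tag{3.4}$$

The $2N\times2N$ matrix $t(\omega)$ is the sum of $t_\infty=(J/2)\langle{\bf S}_i\rangle\cdot\boldsymbol\sigma\,\delta_{ij}$ and the Green's function of $O$. The spectral representation of the latter gives

$$\|t_\infty\|\le D,\qquad \|t-t_\infty\|\le 2D^2\|F\|^2/|\omega| .\tag{3.5}$$

For real $\epsilon$ the number $1-2i\omega/(i\omega-\epsilon)$ has modulus one. The spectral function of $\psi$ is a positive matrix with total weight 1, so $\|1-2i\omega G\|\le1$. The same holds for $g$. Hence

$$\|G-g\|\le\frac1{|\omega|},\qquad \|\gamma^{1/2}\,t\,\gamma^{1/2}\|\le1,\qquad \gamma(\omega)\equiv F\frac{|\omega|}{\omega^2+h^2}F^\dagger .\tag{3.6}$$

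The second inequality follows from the first by polar decomposition of $gF^\dagger$ and $Fg$. It expresses the unitary limit, and holds for any number of interacting impurities.

### B. Adding levels

Suppose $FF^\dagger=1$. Add new levels with arbitrary energies $\epsilon_\alpha$, and couple them to the impurities by changing the orbitals from $(F,0)$ to $(F,K)$. We need a bound on the resulting change $\Delta\Omega$.

First remove from $K$ the part with singular values greater than 1. That part has trace norm at most $\|K\|_2^2$, so by Eq. (3.3) its removal changes $\Omega$ by at most $CD\|K\|_2^2$. Let $K'$ be the remainder, $K'_\alpha$ its block of columns at energy $\epsilon_\alpha$, and $X_\alpha=K'_\alpha K_\alpha'^\dagger$. Along the path $F_\theta=(F,\sqrt\theta K')$ we have $\|F_\theta\|^2\le2$ and

$$\gamma_\theta(\omega)=\gamma_0(\omega)+\theta\sum_\alpha\frac{|\omega|\,X_\alpha}{\omega^2+\epsilon_\alpha^2}.\tag{3.7}$$

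The mixed Green's function of $\psi$ and $O^\dagger$ is $gF_\theta^\dagger t$. The Hellmann–Feynman theorem therefore gives

$$\frac{d\Omega}{d\theta}=T\sum_\omega e^{i\omega0^+}\sum_\alpha\frac{{\rm tr}\,X_\alpha t(\omega)}{i\omega-\epsilon_\alpha}.\tag{3.8}$$

The contribution of $t_\infty$ is $\sum_\alpha n_F(\epsilon_\alpha)\,{\rm tr}X_\alpha t_\infty$, with $n_F$ the Fermi function. For $t-t_\infty$ we use Eq. (3.5) when $|\omega|>D$. When $|\omega|\le D$ we use $\|t_\infty\|\le D$ together with $|{\rm tr}X_\alpha t|\le{\rm tr}X_\alpha\gamma_\theta^{-1}$, which follows from Eq. (3.6). The result is

$$|\Delta\Omega|\le CDL\|K\|_2^2+\int_0^1d\theta\;T\sum_{|\omega|\le D}\sum_\alpha\frac{{\rm tr}\,X_\alpha\gamma_\theta(\omega)^{-1}}{|i\omega-\epsilon_\alpha|}.\tag{3.9}$$

In particular, if $\gamma_0(\omega)\ge1/CD$ for $|\omega|\le D$, then

$$|\Delta\Omega|\le CDL\|K\|_2^2\tag{3.10}$$

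whatever the energies of the new levels. This condition will hold for one impurity. It may fail in the alloy, where some combinations of impurity orbitals can almost decouple from the states near the Fermi surface.

## IV. Discretized band

Cover $[-D,D]$ by the shells $[-T,T]$ and $\pm(2^{j-1}T,2^jT]$, $j=1,2,\dots$. There are at most $CL$ of them. By a polynomial of degree $k$ we shall mean a function which is a polynomial of degree at most $k$ on each shell separately.

A shell with center $e$ and half-width $a$ has $a\le D$ and $a\le|i\omega-e|/3$. Let $q_\omega$ be the Taylor polynomial of degree $k$ of $1/(i\omega-\epsilon)$ about the center of each shell. Then

$$\Big|\frac1{i\omega-\epsilon}-q_\omega(\epsilon)\Big|\le\frac{3^{-k}\min(1,D/|\omega|)}{|i\omega-\epsilon|}.\tag{4.1}$$

### A. Equivalent bands

Let $FF^\dagger\ge1$, and let $\mathcal G_j$ be the space spanned by the columns of $q(h)F^\dagger$, with $q$ of degree $j$. Denote the projector onto $\mathcal G_k$ by $\Pi$. Suppose that $h$ and $h'$ have norm at most $D$, have the same spectral projector for every shell, and agree on $\mathcal G_{2k}$. We include a source $\eta A$, where $A=\Pi A\Pi$ is Hermitian, $\|A\|\le1$ and $0\le\eta\le T$. We claim that

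$$|\Omega(h+\eta A,F)-\Omega(h'+\eta A,F)|\le C\,3^{-k}\|F\|_2^2\,D^2/T .\tag{4.2}$$

To see this, interpolate with $h_s=h+s(h'-h)$. The operator $q_\omega(h_s)$ maps $\mathcal G_k$ into $\mathcal G_{2k}$, where $h'-h$ vanishes. On each shell $\|h'-h\|\le2a$. Equation (4.1) thus gives

$$\|(h'-h)(i\omega-h_s)^{-1}\Pi\|\le C\,3^{-k}\min(1,D^2/\omega^2).\tag{4.3}$$

The resolvent $\tilde g=(i\omega-h_s-\eta A)^{-1}$ obeys the same bound, because $\tilde g\,\Pi=(i\omega-h_s)^{-1}\Pi\,(1+\eta A\tilde g\,\Pi)$ and $\eta\|\tilde g\|\le1$. By Eq. (3.4),

$$\frac{d\Omega}{ds}={\rm tr}\,(h'-h)\,\delta n=T\sum_\omega{\rm tr}\big[t\,F\tilde g\,(h'-h)\,\tilde g\,\Pi F^\dagger\big].\tag{4.4}$$

Since $FF^\dagger\ge1$, Eq. (3.6) implies $\|t\|\le(\omega^2+4D^2)/|\omega|$. Each trace is therefore at most $C3^{-k}\|F\|_2^2D^2/\omega^2$, and Eq. (4.2) follows.

### B. Private bands

We return to the alloy, and choose $k$ to be the least integer with $3^{-k}\le c^2$. For each spin and each shell, take the $4k+3$ nodes $\epsilon_\alpha$ of Gauss quadrature for the local density of states. If a shell has fewer distinct levels than this, take the levels themselves. The total number of nodes is $M\le CL^2$.

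Let $l_\alpha$ be the Lagrange interpolation polynomial of node $\alpha$, set to zero outside its own shell and spin sector. Gauss quadrature integrates both $l_\alpha$ and $l_\alpha^2$ exactly, so its weights satisfy

$$w_\alpha=[l_\alpha(h)]_{\bf 00}=[l_\alpha(h)^2]_{\bf 00}>0 .\tag{4.5}$$

Give each impurity its own set of $M$ levels with energies $\epsilon_\alpha$. These span a new one-body space $\mathcal K$ of dimension $NM$. Let $\hat h$ be the direct sum of $h$ and these levels.

Let $P$ be the $2N\times2V$ matrix which picks out the impurity sites. In the spin sector of $\alpha$, the $N\times N$ matrix $\mu_\alpha=Pl_\alpha(h)P^\dagger$ has diagonal elements $w_\alpha$. Define couplings $E$ and $K$ to $\mathcal K$ through their blocks

$$(E_\alpha)_{ij}=\sqrt{w_\alpha}\,\delta_{ij},\qquad (K_\alpha)_{ij}=\begin{cases}(\mu_\alpha)_{ij}/\sqrt{w_\alpha},&j<i,\\0,&j\ge i.\end{cases}\tag{4.6}$$

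Then

$$(E_\alpha+K_\alpha)(E_\alpha+K_\alpha)^\dagger=\mu_\alpha+K_\alpha K_\alpha^\dagger .\tag{4.7}$$

The size of $K$ is measured by $x=\|K\|_2^2$. By Eqs. (2.12) and (4.5), each node contributes at most $c\bar N$ to its average, so

$$\bar x\le c\bar NM\le C\bar NcL^2 .\tag{4.8}$$

We will compare four models, all with the band $\hat h$:

$$F_0=(P,0),\qquad F_1=(P,K),\qquad F_2=(0,E+K),\qquad F_3=(0,E).\tag{4.9}$$

Model 0 is the alloy. Model 3 consists of $N$ independent impurities in discretized bands. We denote its free energy by $N\Omega_{\rm d}$, its T-matrix by $t_{\rm d}$ and its excess density matrix by $\delta n_{\rm d}$. Quadrature preserves the weight of each shell. Hence $EE^\dagger=1$, and $\gamma(\omega)$ in model 3 is within a factor of 4 of $\Gamma(\omega)$.

Models 1 and 2 are almost identical. For $q$ of degree $4k+2$, interpolation gives $Pq(h)P^\dagger=\sum_\alpha q(\epsilon_\alpha)\mu_\alpha$. By Eq. (4.7),

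$$F_1\,q(\hat h)F_1^\dagger=F_2\,q(\hat h)F_2^\dagger .\tag{4.10}$$

The map $q(\hat h)F_2^\dagger\mapsto q(\hat h)F_1^\dagger$ therefore preserves scalar products for $q$ of degree $2k+1$. Extend it, shell by shell, to a unitary matrix $U$. Then $UF_2^\dagger=F_1^\dagger$, and $U\hat hU^\dagger$ agrees with $\hat h$ on the space $\mathcal G_{2k}$ built from $\hat h$ and $F_1$.

From here on $\Pi$ and $A$ refer to these spaces. Since $F_1F_1^\dagger\ge1$, $\|F_1\|_2^2=2N+x$ and $3^{-k}D/T\le c$, Eq. (4.2) gives

$$|\Omega(\hat h+\eta A,F_1)-\Omega(\hat h+\eta A',F_2)|\le CcD(N+x),\qquad A'=U^\dagger AU .\tag{4.11}$$

Note that $A'$ acts only in $\mathcal K$, so that $\|A\|_2^2\le NM$.

## V. Free energy

We need three standard properties of the relative entropy $S(\varrho\|\varrho')={\rm Tr}\,\varrho(\ln\varrho-\ln\varrho')$ [19]. It does not increase when both states are restricted to a subalgebra. It obeys Pinsker's inequality, $\|\varrho-\varrho'\|_1^2\le2S(\varrho\|\varrho')$. Finally, if $\varrho^0$ is the thermal state of $H^0$, then

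$$\Phi[H^0+W]-\Phi[H^0]=\min_\varrho\big\{\langle W\rangle_\varrho+T\,S(\varrho\|\varrho^0)\big\},\tag{5.1}$$

and the minimum is attained at the thermal state of $H^0+W$.

### A. Upper bound

Use the thermal state of model 3 as a trial state for model 2. In Eq. (3.2), $O_i$ then involves only the band of impurity $i$, and $b_i$ only the bands $j<i$. The cross terms vanish by fermion parity, and Eq. (3.3) gives

$$\Omega(\hat h,F_2)\le N\Omega_{\rm d}+Dx .\tag{5.2}$$

To pass from model 1 to the alloy we must estimate the last term of Eq. (3.9). Assign to each pair $(\omega,\alpha)$ the frequency $\nu=2^jT$ for which $\nu/2<|i\omega-\epsilon_\alpha|\le\nu$. There are at most $CL$ values of $\nu$, all between $T$ and $3D$. From the definition of $\gamma$ and Eq. (3.7),

$$\gamma_\theta(\omega)\ge\frac{|\omega|}\nu\,\gamma_\theta(\nu),\qquad \sum_{|\epsilon_\alpha|\le\nu}X_\alpha\le2\nu\,\frac{d\gamma_\theta(\nu)}{d\theta}.\tag{5.3}$$

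The terms with given $\omega$ and $\nu$ thus sum to at most $(4\nu/|\omega|)\,d\ln\det\gamma_\theta(\nu)/d\theta$. The integral over $\theta$ can now be done:

$$|\Omega(\hat h,F_1)-\Omega|\le CDLx+CL\sum_\nu\nu\,\ln\frac{\det\gamma_1(\nu)}{\det\gamma_0(\nu)} .\tag{5.4}$$

We see that almost decoupled combinations of orbitals cost only a logarithm.

Write $\gamma_0=\Gamma(1+\kappa)$, where $\kappa$ has zero diagonal. Since $\nu/(\nu^2+h^2)\le1/\nu$, Eqs. (2.2) and (2.12) give

$$\overline{\|\kappa(\nu)\|_2^2}\le C\bar N\,cD/\nu,\qquad cD\le\nu\le3D .\tag{5.5}$$

The inequality $\ln s\le s-1$ and ${\rm tr}\,\kappa=0$ imply $\ln\det(\Gamma^{-1}\gamma_1)\le4Dx/\nu$.

The eigenvalues of $1+\kappa$ are at least $\nu^2/(\nu^2+D^2)\ge c^2/2$. For $s\ge c^2/2$ we have $\ln s\ge s-1-CL(s-1)^2$. Hence $-\ln\det(1+\kappa)\le CL\|\kappa\|_2^2$.

Combining these bounds with Eqs. (4.11), (5.2) and (5.4), we obtain

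$$\Omega\le N\Omega_{\rm d}+C\mathcal E,\qquad \mathcal E\equiv cDN+L^2\Big[Dx+\sum_\nu\nu\|\kappa(\nu)\|_2^2\Big].\tag{5.6}$$

By Eqs. (4.8) and (5.5),

$$\bar{\mathcal E}\le C\bar N\,cDL^4 .\tag{5.7}$$

### B. Lower bound

Consider model 2 with the source $\eta A'$. The original band is decoupled and drops out of $\Omega$. Call impurity $i$ together with its private band "system $i$". Let $\varrho$ be the thermal state of the coupled systems, and $\varrho^0=\prod_i\varrho_i^0$ that of model 3. Both commute with fermion parity.

Let $\varrho_{\le i}$ and $\varrho_{<i}$ be the restrictions of $\varrho$ to the systems $j\le i$ and $j<i$. The relative entropy is a telescoping sum:

$$\mathcal S\equiv S(\varrho\|\varrho^0)=\sum_i\mathcal S_i,\qquad \mathcal S_i=S(\varrho_{\le i}\,\|\,\varrho_{<i}\,\varrho_i^0).\tag{5.8}$$

The two Hamiltonians differ by $\sum_{i\sigma}W_{i\sigma}+H_K(K)+\eta\psi^\dagger A'\psi$, where $W_{i\sigma}=O_{i\sigma}^\dagger b_{i\sigma}+{\rm h.c.}$

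Because $K$ is triangular, $b_{i\sigma}=\sqrt{x_{i\sigma}}\,b$, where $b$ is a single normalized fermion mode of the systems $j<i$, and $\sum_{i\sigma}x_{i\sigma}=x$. Restrict both states in $\mathcal S_i$ to system $i$ and this mode. The second becomes $\varrho_b\,\varrho_i^0$.

This is the essential step. However strongly the preceding impurities interact, $\varrho_b$ is a strictly positive, even state of one fermion mode. It is therefore the thermal state of a free level with some energy $\epsilon$. Let $H_i$ be the Hamiltonian of system $i$ in model 3. Monotonicity and Eq. (5.1) give

$$4\langle W_{i\sigma}\rangle_\varrho+T\mathcal S_i\ge\Phi[H_i+\epsilon b^\dagger b+4W_{i\sigma}]-\Phi[H_i+\epsilon b^\dagger b].\tag{5.9}$$

By Eqs. (3.2) and (3.3), the right side differs by at most $16Dx_{i\sigma}$ from the effect of adding $4b_{i\sigma}$ to the orbital $\phi_{i\sigma}$ of one impurity. Equation (3.10) applies to that problem for any $\epsilon$. The right side is thus at least $-CDLx_{i\sigma}$. Summing over $i$ and $\sigma$ and dividing by 4,

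$$\sum_{i\sigma}\langle W_{i\sigma}\rangle_\varrho+\frac T2\mathcal S\ge-CDLx .\tag{5.10}$$

The other half of the entropy controls the source. Let $n$ and $n^0$ be the one-body density matrices of $\varrho$ and $\varrho^0$. Take any normalized mode $b$ of the systems $j\le i$. The operator $b^\dagger\psi_{i\alpha}$ has norm at most 1, and by parity it has the same expectation value in $\varrho_{<i}\varrho^0_i$ as in $\varrho^0$.

By Pinsker's inequality, the row $(i\alpha)$ of $n-n^0$, restricted to columns with $j\le i$, therefore has squared length at most $2\mathcal S_i$. As $n-n^0$ is Hermitian, $\|n-n^0\|_2^2\le4M\mathcal S$. Hence

$$\eta\,{\rm tr}A'(n-n^0)+\frac T2\mathcal S\ge-2\eta M\sqrt{N\mathcal S}+\frac T2\mathcal S\ge-\frac{2\eta^2M^2N}T .\tag{5.11}$$

We insert Eqs. (5.10) and (5.11) into Eq. (5.1). We then subtract $\Phi_0(\hat h+\eta A')$, which by concavity is at most $\Phi_0(\hat h)+\eta\,{\rm tr}A'n_F(\hat h)$. This gives

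$$\Omega(\hat h+\eta A',F_2)\ge N\Omega_{\rm d}+\eta\,{\rm tr}A'\delta n_{\rm d}-CDLx-\frac{2\eta^2M^2N}T .\tag{5.12}$$

Next use the thermal state of model 0 as a trial state for model 1 with the source. The cross terms again vanish by parity. Since $|n_F'|\le1/4T$, the second derivative of $\Phi_0(\hat h+\eta A)$ with respect to $\eta$ is at least $-\|A\|_2^2/4T$. Therefore

$$\Omega(\hat h+\eta A,F_1)\le\Omega+\eta\,{\rm tr}A\,\delta n+Dx+\frac{\eta^2NM}{8T}.\tag{5.13}$$

At $\eta=0$, Eqs. (4.11), (5.6), (5.12) and (5.13) yield $|\Omega-N\Omega_{\rm d}|\le C\mathcal E$ for every set of positions. For a single impurity $x$ and $\kappa$ vanish, so $|\Omega_1-\Omega_{\rm d}|\le CcD$. Together with Eq. (5.7), this proves Eq. (2.4) for $T\ge cD$.

### C. Low temperatures

Let $T\le T'\le2T$ with $T'\le cD$. Build the shells for temperature $T$, choose the least $k$ with $3^{-k}\le(T/D)^2$, and form the spaces $\mathcal G_j$ from $h$ and $P$. Obtain $h'$ from $h$ by deleting the matrix elements between $\mathcal G_{2k+1}$ and its orthogonal complement.

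The derivation of Eq. (4.2) used no lower bound on $T$, and it applies at both $T$ and $T'$. Replacing $h$ by $h'$ thus changes $\Omega$ by at most $CNT$ at either temperature.

In the new model at most $CN\ln^2(D/T)$ modes are coupled to the impurities. Its $\partial\Omega/\partial T$ is a difference of two entropies, each bounded by a number of this order. Hence

$$|\Omega(T')-\Omega(T)|\le CNT\ln^2(D/T).\tag{5.14}$$

Summing over successive halvings gives $|\Omega(T)-\Omega(cD)|\le CNcDL^2$ for all $T\le cD$. The same is true of $N\Omega_1$. This completes the proof of Eq. (2.4).

## VI. Knight shift

We now keep the source. Equations (4.11), (5.6), (5.12) and (5.13) combine to give

$$\eta\,{\rm tr}A\,(U\delta n_{\rm d}U^\dagger-\delta n)\le C\mathcal E+3\eta^2M^2N/T .\tag{6.1}$$

For each set of positions we maximize over $A$, and we choose $\eta=\sqrt{cDT}\le T$. Then

$$\|\Pi(\delta n-U\delta n_{\rm d}U^\dagger)\Pi\|_1\le\frac{C\mathcal E}{\sqrt{cDT}}+CN\zeta .\tag{6.2}$$

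The average of the right side is at most $C\bar N\zeta$. It remains to remove $\Pi$ and $U$.

With $g=(i\omega-\hat h)^{-1}$, let $Z_\omega=gF_0^\dagger$ and $Z'_\omega=UgF_3^\dagger$. Compare them with $q_\omega(\hat h)F_1^\dagger=Uq_\omega(\hat h)F_2^\dagger$, whose columns lie in $\mathcal G_k$. Since $\|F_1-F_0\|_2^2=\|F_2-F_3\|_2^2=x$, Eq. (4.1) gives

$$\|Z_\omega-Z_\omega'\|_2\le\frac{2z}{|\omega|},\qquad \|(1-\Pi)Z_\omega\|_2\le\frac z{|\omega|},\qquad z\equiv\sqrt x+c^2\sqrt{2N+x}.\tag{6.3}$$

By Eq. (4.8), $\overline{z^2}\le C\bar NcL^2$.

The matrix $t_{\rm d}$ is diagonal and is the same for every impurity. Consequently

$$\delta n^*\equiv T\sum_\omega Z_\omega t_{\rm d}Z_{-\omega}^\dagger=\sum_i\delta n_i^*\tag{6.4}$$

is exactly a sum of one-impurity terms. Replacing $Z$ by $Z'$ in this expression gives $U\delta n_{\rm d}U^\dagger$.

We have $|t_{\rm d}|\le4/\Gamma$ for $|\omega|\le D$, and $|t_{\rm d}|\le3D$ otherwise. So the product of $t_{\rm d}$ with either $Z$ or $Z'$ has Hilbert–Schmidt norm at most $C\sqrt{ND/|\omega|}$. By the Cauchy–Schwarz inequality,

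$$\|U\delta n_{\rm d}U^\dagger-\delta n^*\|_1+\|(1-\Pi)\delta n^*\|_1\le Cz\sqrt{ND}\;T\sum_\omega|\omega|^{-3/2}\le Cz\sqrt{ND/T}.\tag{6.5}$$

The same estimate applies to the terms of $(1-\Pi)\delta n$ with $|\omega|>D$, since there $\|t\|\le3D$ in the alloy too.

For $|\omega|\le D$ we use the polar decomposition $Z_\omega\sqrt{|\omega|/\Gamma}=Y(1+\kappa)^{1/2}$, where $Y$ is an isometry with $2N$ columns. Since $|1-\sqrt s|\le|1-s|$,

$$\|(1-\Pi)Y\|_2\le\|\kappa(\omega)\|_2+z\sqrt{2D/|\omega|}.\tag{6.6}$$

Now $G-g=YY^\dagger(G-g)$, so Eq. (3.6) gives $\|(1-\Pi)(G-g)\|_1\le\sqrt{2N}\,\|(1-\Pi)Y\|_2/|\omega|$. Thus

$$\|(1-\Pi)\delta n\|_1\le Cz\sqrt{ND/T}+C\sqrt N\,T\sum_{|\omega|\le D}\frac{\|\kappa(\omega)\|_2}{|\omega|}.\tag{6.7}$$

By Eq. (5.5) and the bound on $\overline{z^2}$, the right sides of Eqs. (6.5) and (6.7) have averages of at most $C\bar NL\sqrt{cD/T}$.

Any Hermitian matrix $\Delta$ satisfies $\|\Delta\|_1\le\|\Pi\Delta\Pi\|_1+2\|(1-\Pi)\Delta\|_1$. Equations (6.2), (6.5) and (6.7) therefore give $\overline{\|\delta n-\delta n^*\|_1}\le C\bar N\zeta$. Applied to a single impurity, the same three inequalities give $\|\delta n_i-\delta n_i^*\|_1\le C\zeta$. With Eq. (6.4), this proves Eqs. (2.5) and (2.6).

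## VII. Crossover regime

We now examine the individual clouds on both sides of the threshold.

### A. Low concentration

We first collect two estimates. The matrix $G-g$ has rank at most $2N$, so Eqs. (3.5) and (3.6) bound its trace norm. Since also $\|\delta n\|\le1$,

$$\|\delta n\|_2^2\le\|\delta n\|_1\le CNL .\tag{7.1}$$

Let $\delta n_{\bf r}$ be the cloud of a lone impurity at ${\bf r}$. Its T-matrix is diagonal in spin and is bounded by $3D$ at all frequencies. The absolute values of the diagonal elements of a matrix sum to at most its trace norm. Thus for any matrix $Q$,

$$\sum_{\bf r}|{\rm tr}\,Q\,\delta n_{\bf r}|\le3D\,T\sum_\omega\|gQg\|_1\le C\,\frac DT\,\|Q\|_1 .\tag{7.2}$$

Put $\Delta=\delta n-\sum_i\delta n_i$. We apply Eq. (7.2) with $Q=\delta n_i$ to the cross terms of $\|\sum_i\delta n_i\|_2^2$. Using Eq. (7.1) and $cD\le T$, we find $\overline{\|\Delta\|_2^2}\le C\bar NL$.

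The difference $m_{{\bf r}_i}-m_1$ has two parts. One comes from the clouds $\delta n_j$ with $j\ne i$. By Eq. (7.2) its mean modulus is at most $CcD/T\le C\zeta$. The other comes from $\Delta$, and obeys

$$\sum_{i\sigma}|\langle v_{{\bf r}_i\sigma}|\Delta|u_{{\bf r}_i\sigma}\rangle|\le\frac12\,{\rm tr}\,|\Delta|\sum_{i\sigma}\Big(|u_{{\bf r}_i\sigma}\rangle\langle u_{{\bf r}_i\sigma}|+|v_{{\bf r}_i\sigma}\rangle\langle v_{{\bf r}_i\sigma}|\Big).\tag{7.3}$$

The non-zero eigenvalues of either sum of projectors are those of the overlap matrix $1+o$ of the packets. By Eq. (2.12), $\overline{\|o\|_2^2}\le2c\bar N/p$. The right side of Eq. (7.3) is at most $\|\Delta\|_1+\|\Delta\|_2\|o\|_2$. By Eq. (2.5), its average is at most $C\bar N(\zeta+\sqrt{cL/p})$.

Finally we need the background. Summed over all sites, either set of projectors is bounded by $1/p$. By Eq. (7.1), the mean of $|m_{\bf r}|$ over all sites is then at most $CcL/p$. It is also at most 1, and so at most $C\sqrt{cL/p}$. This proves Eq. (2.10).

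### B. High concentration

Let $\tau_{\bf r}$ equal 1 on impurity sites and 0 elsewhere. Then

$$\tilde m=\frac1{\bar N}\sum_\sigma\frac\sigma2\,\overline{{\rm tr}\,\delta n\,Q_\sigma},\qquad Q_\sigma=\sum_{\bf r}(\tau_{\bf r}-c)\,|u_{{\bf r}\sigma}\rangle\langle v_{{\bf r}\sigma}| .\tag{7.4}$$

The $\tau_{\bf r}$ are independent, so $\overline{\|Q_\sigma\|_2^2}=c(1-c)V$. The rank of $Q_\sigma$ cannot exceed the number $pV$ of states in the energy window. Hence $\overline{\|Q_\sigma\|_1}\le V\sqrt{pc}$. The Pauli principle gives $\|\delta n\|\le1$, and Eq. (2.11) follows.

Note that the Hamiltonian was not used here. Equation (2.11) is a precise form of the exhaustion argument [7]. When the impurities far outnumber the states within $\Lambda$ of the Fermi energy, no many-body state can build from those states a cloud which distinguishes impurity sites from the others in the sense of $\tilde m$.

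## VIII. Conclusion

We have shown that the scaling form of the Kondo screening cloud does not require the clouds to be separated. Up to logarithms, the Knight shift of a random alloy is a superposition of single-impurity profiles as long as $cD\ll T$. This includes temperatures far below $T_K$, where the clouds are fully formed. For $T\sim T_K$ in three dimensions, the allowed impurity density is raised from $\xi_K^{-3}$ to about $k_F^2/\xi_K$. Beyond that density the profile on the scale $\xi_K$ is washed out. The free energy per impurity is that of one impurity, to an accuracy much better than $T_K$, throughout the same range of densities and down to $T=0$. This accounts for the single-impurity thermodynamics of alloys with strongly overlapping clouds, which was posed as a puzzle in Ref. [1].

The results have some limitations. We have compared the alloy with the exact single-impurity problem, and have not calculated $f$ itself. The constants and the powers of $\ln(1/c)$ are not optimized, so the bounds fix the exponent of the threshold but are not numerical estimates for a particular alloy. The Knight shift is controlled on average over nuclei and in a small but finite field. We do not bound the strictly zero-field susceptibility of the infinite alloy, or the profile at $T\lesssim cD$. Finally, the threshold has been shown to be sharp for the cloud only. The thermodynamics may remain close to that of one impurity at higher concentrations, as mean field theory suggests [9].
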